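\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[dfn]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Weak factorization for DG categories and families of exceptional collections}
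\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cA$ and $\cC$ be smooth and proper DG categories of geometric origin, linear over a projective variety $B$. We show that a fully faithful functor from $\cA$ to $\cC$ defined over an open subset $U\subset B$ extends to a fully faithful functor over $B$ once $\cC$ is glued with derived categories of smooth projective varieties lying over $B\setminus U$. Hence two categories which are equivalent over $U$ have a common refinement, whether or not the equivalence comes from a birational map. This gives a localization sequence for Grothendieck groups of DG categories. We also show that two such categories can exchange their degenerate fibres inside a single gluing. Finally, we apply these results to degenerations of exceptional collections and of their DG quivers.
\end{abstract}

\maketitle

\section*{Introduction}

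By \cite{BK} a full exceptional collection presents the derived category of a variety by a DG category with finitely many objects. Bodzenta proved in \cite{Bod} that this DG category can be taken finite dimensional, so that it is given by a DG quiver. She also followed a degeneration of rational surfaces by putting a parameter into the differential and the relations of the quiver. In that example the collection is exceptional on every fibre. In general there is no reason for this. A semiorthogonal decomposition deforms from a special fibre of a smooth family to nearby ones, see \cite{BOR}, but one given on the generic fibre need not specialize, and the family may have arbitrarily singular fibres. The DG quiver of the generic fibre still degenerates, and one would like to know how its degeneration is related to the geometric one.

This is a case of a general question. Two smooth and proper categories over a base $B$ are equivalent over an open set $U$. How are they related over $B$? If the equivalence comes from a birational map of varieties, the answer follows from the weak factorization theorem \cite{AKMW} and Orlov's formula for a blow-up. This is how Bondal, Larsen and Lunts \cite{BLL} obtain their motivic measure, by way of Bittner's presentation \cite{Bit}. An equivalence given by an exceptional collection, or by a Fourier--Mukai transform along the fibres, comes with no birational map, and there is nothing to factor.

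In this paper we answer the question for all categories of geometric origin. If $\cA$ and $\cC$ are equivalent over $U$, then there is one smooth and proper category with two semiorthogonal decompositions
\[
\langle \cK,\cA\rangle=\langle \cQ,\cC,\cQ\rangle ,
\]
in which $\cK$ and $\cQ$ vanish over $U$, and $\cQ$ is glued from derived categories of smooth projective varieties (Theorem \ref{thm:factorization}). More generally, every fully faithful functor over $U$ extends in this way (Theorem \ref{thm:extension}). Nothing is assumed about the fibres outside $U$.

The proof rests on a statement of pure algebra, Theorem \ref{thm:correction}. If the failure of a functor $\cA\to\cC$ to be fully faithful factors through a category $\cQ$, then it is removed by gluing one copy of $\cQ$ on each side of $\cC$. The closest earlier results known to us are the following. Kuznetsov and Lunts \cite{KL} make the pull-back to a resolution of singularities fully faithful by gluing in categories supported on the singular locus. Orlov \cite{O} embeds glued categories into derived categories of varieties. Efimov \cite{E} embeds a smooth and proper category whose diagonal has a decomposable class in $K_0$ into a category with a full exceptional collection. We take from \cite{KL} the idea of repairing a functor by gluing, and from \cite{E} the idea of building a bimodule from simple ones by cones alone, without direct summands.

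As a consequence we get a localization sequence for the relative version of the Grothendieck group of \cite{BLL} (Theorem \ref{thm:localization}). If $B\setminus U$ is disconnected there is also a statement with no added components: a single gluing of $\cA$ and $\cC$ has a second decomposition, in which the two categories have traded their fibres over one part of $B\setminus U$ (Theorem \ref{thm:exchange}).

For a family over a curve it follows that every exceptional collection on the generic fibre extends to a relative one after adding finitely many exceptional objects. If the collection is full, the family and the degenerating DG quiver have a common refinement (Theorem \ref{thm:collections}).

Our results fall short of the two main open problems on a single variety with a full exceptional collection. We do not decide whether it has a tilting object, see \cite{Ba}, or whether it is rationally connected \cite[Conjecture 1.10]{LZZ}. Nor do we claim that the category $\cK$ above is glued from varieties. It is an admissible subcategory of a category of that kind.

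\section{Enhanced categories over a base}

We fix notation, following \cite{KL}, \cite{O} and \cite{P}.

\subsection*{Linear categories}

The ground field is $\mathbb{C}$. A \emph{category} is a small, pretriangulated and Karoubian DG category. Functors, natural transformations and fibre products are understood up to coherent homotopy. Thus functors between two categories again form a category, and a natural transformation $\alpha$ has a cone. We put $\fib(\alpha)=\cone(\alpha)[-1]$. The complex of morphisms from $a$ to $a'$ in $\cA$ is $\cA(a,a')$, and $\Hom$ is its zeroth cohomology. In a decomposition $\langle\cA_1,\cA_2\rangle$ there are no morphisms from $\cA_2$ to $\cA_1$. For a smooth variety $X$ we write $D(X)$ for the category of perfect complexes.

Throughout, $B$ is a smooth projective variety, $U\subset B$ is open and $Z=B\setminus U$. A \emph{$B$-category} is a module over the tensor category $D(B)$. The category of $B$-linear functors is $\Fun_B(\cA,\cC)$. Functors between $B$-categories and semiorthogonal decompositions of $B$-categories are always assumed to be $B$-linear, and similarly over $U$.

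A $B$-category is \emph{saturated} if it is smooth and proper over $\mathbb{C}$. It need not be smooth over $B$. A semiorthogonal component of a saturated category is saturated. A functor $f$ between saturated $B$-categories has a left adjoint $f^L$ and a right adjoint $f^R$. The adjoints, units and counits are $B$-linear because all objects of $D(B)$ are dualizable. In particular, the image of a fully faithful functor between saturated categories is admissible.

The restriction of $\cA$ to $U$ is $\cA_U=\cA\otimes_{D(B)}D(U)$. Restriction preserves cones of natural transformations, adjunctions and semiorthogonal decompositions, and $D(X)_U=D(X_U)$ for a smooth variety $X$ over $B$. We say that $\cA$ is \emph{supported on $Z$} if $\cA_U=0$.

\subsection*{Gluing}

\begin{dfn}
The \emph{gluing} $\Gl(\varphi)$ along a functor $\varphi:\cP\to\cC$ has as objects the triples $(p,c,\xi)$ with $p\in\cP$, $c\in\cC$ and $\xi:c\to\varphi p$. The complex of morphisms from $(p,c,\xi)$ to $(p',c',\xi')$ is the fibre product
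\begin{equation}\label{eq:hom}
\cP(p,p')\times_{\cC(c,\varphi p')}\cC(c,c')
\end{equation}
along the maps $\theta\mapsto\varphi(\theta)\xi$ and $\gamma\mapsto\xi'\gamma$.
\end{dfn}

A functor $\cA\to\Gl(\varphi)$ is a triple $(g,f,\xi)$, where $g:\cA\to\cP$ and $f:\cA\to\cC$ are functors and $\xi:f\to\varphi g$ is a natural transformation. The embeddings $c\mapsto(0,c,0)$ and $p\mapsto(p,0,0)$ give a decomposition
\[
\Gl(\varphi)=\langle\cC,\cP\rangle .
\]
By \eqref{eq:hom} the projection $(p,c,\xi)\mapsto p$ is right adjoint to the embedding of $\cP$, and its kernel is $\cC$. Conversely, let $\cT=\langle\cC,\cP\rangle$ with embeddings $i$ and $j$, and suppose that $i$ has a right adjoint. Then $\cT\simeq\Gl(i^Rj[1])$. Gluing commutes with restriction to $U$, and a gluing of saturated categories is saturated; see \cite[Section 4]{KL} and \cite[Section 3]{O}.

\subsection*{Geometric categories}

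\begin{dfn}
Let $X_1,\ldots,X_m$ be smooth projective varieties with arbitrary morphisms to $B$. A saturated $B$-category is \emph{assembled from} $X_1,\ldots,X_m$ if it has a decomposition $\langle D(X_1),\ldots,D(X_m)\rangle$. A $B$-category is \emph{geometric} if it is an admissible subcategory of an assembled one. A \emph{model} of a $U$-category $\cA^\circ$ is a geometric category $\cA$ with an equivalence $\cA_U\simeq\cA^\circ$.
\end{dfn}

A gluing of geometric categories is geometric. Indeed, if $i:\cC\to\cC'$ and $j:\cP\to\cP'$ are embeddings into assembled categories, then \eqref{eq:hom} shows that $\Gl(\varphi)$ embeds into $\Gl(i\varphi j^R)$.

We say that an object is \emph{built from} a set of objects if it lies in their closure under shifts, cones and isomorphisms. Direct summands are not allowed.

\begin{rem}\label{rem:reduction}
Let $\cA$ be admissible in a category assembled from varieties $X_a$. The identity functor of the assembled category is built from the projections onto its components. Composing with the embedding of $\cA$ and its adjoint, we find functors
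\[
\cA\xrightarrow{\ \pi_a\ }D(X_a)\xrightarrow{\ \iota_a\ }\cA
\]
such that $\id_\cA$ is built from the $\iota_a\pi_a$. Let $Y_b$, $\pi'_b$, $\iota'_b$ be the same data for $\cC$. Then every functor $F:\cA\to\cC$ is built from the functors $\iota'_bF_{ab}\pi_a$, where
\[
F_{ab}=\pi'_bF\iota_a:D(X_a)\to D(Y_b).
\]
The same holds for functors $\cA_U\to\cC_U$.
\end{rem}

Functors between varieties are described by the following special case of a theorem of Ben-Zvi, Nadler and Preygel.

\begin{thm}\label{thm:kernels}\emph{[Theorem 1.1.3 of \cite{BZNP}]}
Let $S$, $X$ and $Y$ be smooth varieties, with $X$ and $Y$ proper over $S$, and let $W$ be the derived fibre product of $X$ and $Y$ over $S$. The integral transform is an equivalence from the category $D^b_{\mathrm{coh}}(W)$ of complexes with bounded coherent cohomology to $\Fun_S(D(X),D(Y))$.
\end{thm}

\section{Correcting a functor}

In this section all categories are saturated $B$-categories. They need not be geometric.

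\subsection*{Functors with a left inverse}

Let $f:\cA\to\cC$ and $r:\cC\to\cA$ be functors with an isomorphism $rf\simeq\id_\cA$. By adjunction it gives a natural transformation $u:f\to r^R$. If $u$ is invertible then $f$ is fully faithful. In general it is enough to glue in a category through which the cone of $u$ factors.

\begin{prop}\label{prop:absorb}
Suppose that $\cone(u)\simeq kg$ for functors $g:\cA\to\cP$ and $k:\cP\to\cC$. Then there are a functor $\varphi:\cP\to\cC$ and a natural transformation $\xi:f\to\varphi g$ such that
\[
F=(g,f,\xi):\cA\to\Gl(\varphi)
\]
is fully faithful.
\end{prop}

\begin{proof}
Put $s=r^R$, so that we have a triangle $f\xrightarrow{u}s\xrightarrow{\delta}kg$. Let $\eta:\id\to g^Rg$ and $\varepsilon:gg^R\to\id$ be the unit and the counit. We define
\[
\varphi=\fib\bigl(sg^R\xrightarrow{\ \delta g^R\ }kgg^R\xrightarrow{\ k\varepsilon\ }k\bigr)
\]
and denote by $v:\varphi\to sg^R$ the canonical map. By naturality of $\delta$ and the identity $(\varepsilon g)(g\eta)=\id_g$, the composition
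\[
s\xrightarrow{\ s\eta\ }sg^Rg\longrightarrow kgg^Rg\longrightarrow kg
\]
is homotopic to $\delta$. A choice of homotopy gives, on fibres, a transformation $\xi$ and a morphism of triangles
\begin{equation}\label{eq:xi}
\xymatrix{
f\ar[r]^{u}\ar[d]_{\xi} & s\ar[r]^{\delta}\ar[d]^{s\eta} & kg\ar@{=}[d]\\
\varphi g\ar[r]^{vg} & sg^Rg\ar[r] & kg.}
\end{equation}
The left square of \eqref{eq:xi} is cartesian, since it induces an isomorphism on the cones of the horizontal arrows.

For $a,a'\in\cA$ consider the diagram of complexes
\[
\xymatrix{
\cA(a,a')\ar[r]^{f}\ar[d]_{g} & \cC(fa,fa')\ar[r]^{u}\ar[d]^{\xi} & \cC(fa,sa')\ar[d]^{s\eta}\\
\cP(ga,ga')\ar[r] & \cC(fa,\varphi ga')\ar[r]^{v} & \cC(fa,sg^Rga'),}
\]
in which the unlabelled arrow is $\theta\mapsto\varphi(\theta)\xi_a$. By \eqref{eq:hom} we have to show that the left square is cartesian. The right square is cartesian by \eqref{eq:xi}. So it suffices to prove that both horizontal compositions are quasi-isomorphisms, for then the outer rectangle is cartesian too.

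By the definition of $u$, for every $b\in\cA$ the map
\begin{equation}\label{eq:adj}
\cA(a,b)\to\cC(fa,sb),\qquad \alpha\mapsto s(\alpha)\,u_a,
\end{equation}
is the quasi-isomorphism $\cA(a,b)\simeq\cA(rfa,b)\simeq\cC(fa,sb)$. On cohomology the upper composition sends $\alpha$ to $u_{a'}f(\alpha)=s(\alpha)u_a$. It is therefore \eqref{eq:adj} for $b=a'$. The lower composition sends $\theta$ to
\[
v_{ga'}\,\varphi(\theta)\,\xi_a=sg^R(\theta)\,v_{ga}\,\xi_a=s\bigl(g^R(\theta)\,\eta_a\bigr)\,u_a .
\]
This is the adjunction isomorphism $\cP(ga,ga')\simeq\cA(a,g^Rga')$ followed by \eqref{eq:adj} for $b=g^Rga'$.
\end{proof}

\subsection*{Arbitrary functors}

\begin{dfn}
The \emph{defect} of a functor $f:\cA\to\cC$ is the endofunctor $\fib(f^Lf\to\id_\cA)$ of $\cA$.
\end{dfn}

The defect vanishes if and only if $f$ is fully faithful.

\begin{thm}\label{thm:correction}
Suppose that the defect of $f:\cA\to\cC$ is isomorphic to a composition
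\[
\cA\xrightarrow{\ e\ }\cQ\xrightarrow{\ h\ }\cA .
\]
Then there are a saturated $B$-category $\cT=\langle\cQ,\cC,\cQ\rangle$ and a fully faithful functor $F:\cA\to\cT$ whose component in $\cC$ is $f$.
\end{thm}

\begin{proof}
The first copy of $\cQ$ produces a left inverse. Let
\[
\cC'=\Gl(h^Rf^L:\cC\to\cQ)=\langle\cQ,\cC\rangle .
\]
By adjunction its objects are the triples $(c,q,\zeta)$ with $\zeta:hq\to f^Lc$. We have a triangle $he\xrightarrow{\beta}f^Lf\to\id_\cA$ whose second arrow is the counit. Define
\[
f'=(f,e,\beta):\cA\to\cC',\qquad r:\cC'\to\cA,\quad r(c,q,\zeta)=\cone(\zeta).
\]
Then $rf'=\cone(\beta)\simeq\id_\cA$. Let $u:f'\to r^R$ be the adjoint transformation.

We claim that $\cone(u)$ takes values in $\cQ\subset\cC'$. Let $\iota:\cC\to\cC'$ be the embedding. As $\cQ$ is the kernel of $\iota^R$, we need to show that $\iota^Ru$ is invertible. We have $\iota^Rf'=f$. Moreover $r\iota=f^L$, and hence $\iota^Rr^R=(f^L)^R=f$. Under the adjunction between $f^L$ and $f$, the transformation $\iota^Ru:f\to f$ corresponds to
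\[
f^Lf=r\iota\iota^Rf'\to rf'\simeq\id_\cA .
\]
This is the canonical map $f^Lf\to\cone(\beta)$, that is, the counit. Thus $\iota^Ru$ is the identity, and the claim follows.

Now Proposition \ref{prop:absorb} applies to $f'$ with $\cP=\cQ$. It gives a fully faithful functor from $\cA$ to $\cT=\langle\cC',\cQ\rangle=\langle\cQ,\cC,\cQ\rangle$ whose component in $\cC'$ is $f'$.
\end{proof}

\begin{rem}
For $\cC=0$ the theorem says that a retract of $\cQ$ is an admissible subcategory of a gluing of two copies of $\cQ$. When $B$ is a point and $\cQ$ has a full exceptional collection, this is a form of Efimov's embedding theorem \cite{E}.
\end{rem}

\section{Weak factorization}

To use Theorem \ref{thm:correction} we have to extend a functor from $U$ to $B$ in some way, and then factor its defect.

\subsection*{Extending functors}

\begin{prop}\label{prop:extend}
Let $\cA$ and $\cC$ be geometric. Every functor $\cA_U\to\cC_U$ is isomorphic to $f_U$ for some functor $f:\cA\to\cC$. In particular, it has both adjoints.
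\end{prop}

\begin{proof}
Let $I\subset\cO_B$ be the ideal of $Z$. Its powers are perfect complexes, as $B$ is smooth. We first show that for $F,G\in\Fun_B(\cA,\cC)$ the restriction map
\begin{equation}\label{eq:colim}
\colim_n\Hom(I^n\otimes F,G)\to\Hom(F_U,G_U)
\end{equation}
is bijective. Both sides are cohomological in $F$. By Remark \ref{rem:reduction} we may take $F=\iota'F_0\pi$ with $F_0:D(X)\to D(Y)$. The adjunction
\[
\Hom(\iota'F_0\pi,G)=\Hom\bigl(F_0,(\iota')^RG\pi^L\bigr)
\]
holds over $B$ and over $U$, and reduces the claim to $\cA=D(X)$ and $\cC=D(Y)$.

Let $p:W\to B$ be the derived fibre product of $X$ and $Y$, and let $M,N\in D^b_{\mathrm{coh}}(W)$ be the kernels of $F$ and $G$ given by Theorem \ref{thm:kernels}. For $j:U\to B$ we have $Rj_*\cO_U=\colim(I^n)^\vee$, where the duals are derived. By base change and the projection formula the right hand side of \eqref{eq:colim} is
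\[
\Hom\bigl(M,\ \colim_n N\otimes p^*(I^n)^\vee\bigr).
\]
The complexes $(I^n)^\vee$ have Tor-amplitude in $[0,\dim B]$, so the terms of the colimit are uniformly bounded below. Since $M$ is pseudo-coherent, $\Hom(M,-)$ commutes with such a colimit. This proves \eqref{eq:colim}.

It follows that the functors which extend to $B$ are closed under cones. Indeed, a morphism $F_U\to G_U$ comes from a morphism $I^n\otimes F\to G$, and the cone of the latter extends the cone of the former. By Remark \ref{rem:reduction} it remains to extend a functor $D(X_U)\to D(Y_U)$. Its kernel is built from its cohomology sheaves. These are coherent sheaves on the open subscheme $X_U\times_UY_U$ of the classical fibre product $X\times_BY$, and coherent sheaves extend from an open subscheme of a Noetherian scheme.
\end{proof}

\subsection*{Functors which vanish over $U$}

\begin{lem}\label{lem:cone}
Let $\alpha:k_1g_1\to k_2g_2$ be a natural transformation, where $\cA\xrightarrow{g_i}\cQ_i\xrightarrow{k_i}\cC$ are functors between saturated $B$-categories. Then $\cone(\alpha)$ factors through a gluing of $\cQ_1$ and $\cQ_2$.
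\end{lem}

\begin{proof}
The objects of $\Gl(k_1^Rk_2)$ are the triples $(q_2,q_1,\zeta)$ with $\zeta:k_1q_1\to k_2q_2$. The functor $\cone(\alpha)$ is the composition of $(g_2,g_1,\alpha):\cA\to\Gl(k_1^Rk_2)$ with the functor which sends a triple to $\cone(\zeta)$.
\end{proof}

\begin{prop}\label{prop:devissage}
Let $\cA$ and $\cC$ be admissible in categories assembled from varieties $X_a$ and $Y_b$ respectively. A functor $F:\cA\to\cC$ with $F_U=0$ factors through a category assembled from resolutions of subvarieties of the schemes $X_a\times_BY_b$ which lie over $Z$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:cone} the functors which factor in this way are closed under shifts and cones. The functors $F_{ab}$ of Remark \ref{rem:reduction} vanish over $U$. So we may assume that $\cA=D(X)$ and $\cC=D(Y)$. By Theorem \ref{thm:kernels}, applied over $B$ and over $U$, the functor $F$ has a kernel whose cohomology sheaves are supported over $Z$.

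Let $W_0$ be the classical fibre product $X\times_BY$. Consider the complexes $R\rho_*M$, where $\rho:V\to W_0$ is a projective resolution of singularities of a subvariety lying over $Z$, and $M\in D(V)$. We claim that every coherent sheaf $N$ on $W_0$ supported over $Z$ is built from them. We use induction on the dimension of the support. After filtering $N$ we may assume that it is a sheaf on an integral closed subscheme $W'$ lying over $Z$. Let $\rho:V\to W'$ be a projective resolution \cite{H}, and let $M$ be the non-derived pull-back of $N$. It is a perfect complex because $V$ is smooth. The map $N\to R\rho_*M$ is an isomorphism at the generic point of $W'$. Hence the cohomology sheaves of its cone have smaller support, and the claim follows.

If $p:V\to X$ and $q:V\to Y$ are the projections, the functor with kernel $R\rho_*M$ is the composition of $B$-linear functors
\[
D(X)\xrightarrow{\ Lp^*\ }D(V)\xrightarrow{\ Rq_*(M\otimes-)\ }D(Y).
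\]
As $F$ is built from such functors, we are done.
\end{proof}

\subsection*{Common refinements}

\begin{thm}\label{thm:extension}
Let $\cA$ and $\cC$ be geometric, and let $\Phi:\cA_U\to\cC_U$ be fully faithful. There exist a category $\cQ$ assembled from smooth projective varieties over $Z$, a geometric category $\cT=\langle\cQ,\cC,\cQ\rangle$ and a fully faithful functor $F:\cA\to\cT$ such that $F_U\simeq\Phi$ under the identification $\cT_U=\cC_U$.

If $\cA$ is admissible in a category assembled from varieties $X_a$, then the varieties in $\cQ$ can be chosen birational to subvarieties of the schemes $X_a\times_BX_b$ which lie over $Z$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:extend} we have $\Phi\simeq f_U$ for some $f:\cA\to\cC$. The defect of $f$ restricts to the defect of $\Phi$, which is zero. By Proposition \ref{prop:devissage} it factors through a category $\cQ$ of the required kind. Theorem \ref{thm:correction} gives $\cT$ and $F$. The category $\cT$ is obtained by gluing geometric categories, so it is geometric. Finally $\cQ_U=0$, and therefore $F_U$ is the restriction of the component $f$ of $F$.
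\end{proof}

\begin{dfn}
A \emph{refinement} of a geometric category $\cA$ along $Z$ is a geometric category $\cT$ with a fully faithful functor $\cA\to\cT$ which is an equivalence over $U$.
\end{dfn}

For example, blowing up a smooth centre which lies over $Z$ gives a refinement of $D(X)$.

\begin{thm}\label{thm:factorization}
Two geometric categories $\cA$ and $\cC$ are equivalent over $U$ if and only if they have a common refinement along $Z$. More precisely, every equivalence $\cA_U\simeq\cC_U$ is induced by a geometric category with two decompositions
\[
\cT=\langle\cK,\cA\rangle=\langle\cQ,\cC,\cQ\rangle ,
\]
where $\cK$ is supported on $Z$ and $\cQ$ is assembled from smooth projective varieties over $Z$.
\end{thm}

\begin{proof}
A common refinement gives an equivalence over $U$ by definition. Conversely, apply Theorem \ref{thm:extension} to the given equivalence and put $\cK=F(\cA)^\perp$. As $F_U$ is an equivalence, $\cK_U=0$.
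\end{proof}

We do not know whether every admissible subcategory of $\cC_U$ has a model. The next corollary shows that this is the only obstruction to extending a decomposition.

\begin{cor}\label{cor:sod}
Let $\cC$ be geometric.
\begin{enumerate}
\item If a full $U$-linear subcategory $\cA^\circ\subset\cC_U$ has a model, then both of its orthogonals have models.
\item Let $\cC_U=\langle\cA_1^\circ,\ldots,\cA_n^\circ\rangle$ and let $\cA_i$ be any model of $\cA_i^\circ$. Then $\cC_U$ has a model $\cS=\langle\cA_1,\ldots,\cA_n\rangle$ which induces the given decomposition. Moreover, $\cC$ has a refinement $\langle\cK,\cA_1,\ldots,\cA_n\rangle$ along $Z$ which induces it too, with $\cK$ supported on $Z$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1) apply Theorem \ref{thm:extension} to the embedding of $\cA^\circ$ and take the orthogonals of $F(\cA)$ in $\cT$.

For (2) we construct by induction a model $\cS_i=\langle\cA_1,\ldots,\cA_i\rangle$ of the subcategory $\langle\cA_1^\circ,\ldots,\cA_i^\circ\rangle$. By Proposition \ref{prop:extend} the embedding of $(\cS_i)_U$ into $\cC_U$ has a right adjoint. Hence $\langle\cA_1^\circ,\ldots,\cA_{i+1}^\circ\rangle$ is the gluing along a functor $(\cA_{i+1})_U\to(\cS_i)_U$. By the same proposition this functor extends to some $\varphi:\cA_{i+1}\to\cS_i$, and we put $\cS_{i+1}=\Gl(\varphi)$. It remains to apply Theorem \ref{thm:factorization} to $\cS=\cS_n$ and $\cC$.
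\end{proof}

\begin{rem}
Let $X$ and $Y$ be smooth projective varieties over $B$ whose restrictions to $U$ are dual abelian schemes. The Poincar\'e bundle gives an equivalence $D(X_U)\simeq D(Y_U)$, see \cite{M}. By Theorem \ref{thm:factorization} it is induced by a common refinement of $D(X)$ and $D(Y)$. No minimality, flatness or condition on the singular fibres is needed. The same applies to any two fibrations whose generic fibres are Fourier--Mukai partners over $\mathbb{C}(B)$.
\end{rem}

\section{Cutting and pasting}

\subsection*{The localization sequence}

Let $G(U)$ be the abelian group generated by the equivalence classes of $U$-categories which have a model, with a relation $[\cT]=[\cA]+[\cC]$ for each decomposition $\cT=\langle\cA,\cC\rangle$ of such categories. For $U=B$ we get a group $G(B)$ generated by geometric categories. It is a relative and geometric version of the Grothendieck group of \cite{BLL}. Let $G_Z(B)$ be defined in the same way from geometric categories supported on $Z$.

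\begin{thm}\label{thm:localization}
The sequence
\[
G_Z(B)\to G(B)\to G(U)\to0
\]
is exact.
\end{thm}

\begin{proof}
Restriction induces a map $G(B)/G_Z(B)\to G(U)$, where the quotient is by the image of $G_Z(B)$. We construct its inverse by sending a $U$-category to the class of a model. If $\cA$ and $\cC$ are two models of the same category, Theorem \ref{thm:factorization} gives
\[
[\cA]-[\cC]=2[\cQ]-[\cK]
\]
with $\cQ$ and $\cK$ geometric and supported on $Z$. So the class does not depend on the model. The relations of $G(U)$ are respected by Corollary \ref{cor:sod}(2). The two maps are inverse to each other on generators.
\end{proof}

\subsection*{Exchange of fibres}

Suppose now that $Z$ is a disjoint union of closed sets $Z_1$ and $Z_2$. The open sets $U_i=B\setminus Z_i$ cover $B$ and meet in $U$. We use Zariski descent: every $B$-category $\cG$ is the fibre product $\cG_{U_1}\times_{\cG_U}\cG_{U_2}$, and semiorthogonal decompositions of $\cG_{U_1}$ and $\cG_{U_2}$ which agree over $U$ come from one of $\cG$; see \cite{AE}.

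Given a functor $f:\cC\to\cA$ which is an equivalence over $U$, we can paste along $f_U$ and form the $B$-categories
\[
\cA'=\cC_{U_1}\times_{\cA_U}\cA_{U_2},\qquad
\cC'=\cA_{U_1}\times_{\cA_U}\cC_{U_2}.
\]
They are obtained from $\cA$ and $\cC$ by exchanging the parts over $Z_2$.

\begin{thm}\label{thm:exchange}
Let $\cA$ and $\cC$ be saturated, not necessarily geometric. Then
\[
\Gl(f)=\langle\cA,\cC\rangle=\langle\cA',\cC'\rangle .
\]
In particular, $\cA'$ and $\cC'$ are saturated.
\end{thm}

\begin{proof}
In $\cG=\Gl(f)$ consider the full subcategories
\[
\cG_{-1}=\{(c,fc,\id)\},\quad \cG_0=\{(0,a,0)\},\quad \cG_1=\{(c,0,0)\},\quad \cG_2=\{(f^La,a,\eta_a)\},
\]
where $\eta:\id\to ff^L$ is the unit. By \eqref{eq:hom}, the categories $\cG_{-1}$ and $\cG_1$ are equivalent to $\cC$, and $\cG_0$ and $\cG_2$ are equivalent to $\cA$. The same formula shows that $\cG_{-1}=\cG_0^\perp$ and $\cG_2={}^\perp\cG_1$. Put $\cG_3={}^\perp\cG_2$. Mutation through $\cG_2$ identifies $\cG_1$ with $\cG_3$, so $\cG_3\simeq\cC$.

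Over $U$ the functor $f$ is an equivalence. There both $\cG_{-1}$ and $\cG_2$ consist of the triples whose third entry is invertible. Hence the decompositions
\[
\cG=\langle\cG_{-1},\cG_0\rangle\qquad\text{and}\qquad\cG=\langle\cG_2,\cG_3\rangle
\]
agree over $U$. We take the first one over $U_1$ and the second one over $U_2$, and obtain a decomposition of $\cG$.

Its first component is $\cC_{U_1}$ pasted to $\cA_{U_2}$ along $c\mapsto fc$, that is, $\cA'$. Its second component is $\cA_{U_1}$ pasted to $\cC_{U_2}$. The triangle
\[
(0,fc,0)[-1]\to(c,0,0)\to(c,fc,\id)
\]
shows that over $U$ the mutation from $\cG_1$ to $\cG_3=\cG_0$ is $f[-1]$. After shifting the identification $\cG_3\simeq\cC$ the pasting is along $f$, and the second component is $\cC'$.
\end{proof}

For instance, let $X$ and $Y$ be smooth projective varieties over $B$ which are isomorphic over $U$. Let $X'$ and $Y'$ be the smooth proper varieties obtained by exchanging their parts over $Z_2$. By Proposition \ref{prop:extend} and Theorem \ref{thm:exchange} a single category has the decompositions $\langle D(X),D(Y)\rangle$ and $\langle D(X'),D(Y')\rangle$. From \cite{BLL} one gets only that $[D(X)]+[D(Y)]=[D(X')]+[D(Y')]$ in the Grothendieck group.

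\section{Families of exceptional collections}

\subsection*{Extending a collection}

Let $\pi:X\to B$ be a surjective morphism of smooth projective varieties, and let $X_K$ be its generic fibre, where $K=\mathbb{C}(B)$. Exceptional objects on $X_K$ are understood to have endomorphism ring $K$.

We call a category $\cS$ assembled from $n$ copies of $B$, each with the identity morphism, a \emph{family of DG quivers} with $n$ vertices. The relative morphism complexes between the structure sheaves of the $n$ copies are perfect complexes on $B$. Hence the fibre of $\cS$ at every closed point has a full exceptional collection of length $n$. By \cite{Bod} it is described by a finite DG quiver.

\begin{thm}\label{thm:collections}
Let $\sigma$ be an exceptional collection of length $n$ on $X_K$. There exist a proper closed subset $Z\subset B$, a family $\cS$ of DG quivers with $n$ vertices and a geometric category
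\[
\cT=\langle\cQ,D(X),\cQ\rangle=\langle\cK,\cS\rangle
\]
with the following properties.
\begin{enumerate}
\item The category $\cQ$ is assembled from smooth projective varieties over $Z$ of dimension smaller than $\dim B$. If $B$ is a curve, $\cQ$ has a full exceptional collection.
\item On the generic fibre the vertices of $\cS$ give the collection $\sigma$, and $\cK$ gives its orthogonal.
\item If $\sigma$ is full, then $\cK$ is supported on $Z$.
\end{enumerate}
\end{thm}

\begin{proof}
Extend the objects of $\sigma$ to objects $E_1,\ldots,E_n$ of $D(X)$. Over some dense open set $U$ the maps $\cO\to R\pi_*R\mathcal{H}om(E_i,E_i)$ are isomorphisms and $R\pi_*R\mathcal{H}om(E_i,E_j)=0$ for $i>j$. Then the functors $E_i\otimes L\pi^*(-)$ embed $n$ semiorthogonal copies of $D(U)$ into $D(X_U)$. They generate an admissible subcategory $\cS^\circ$. If $\sigma$ is full, the projection of a generator of $D(X_U)$ to $(\cS^\circ)^\perp$ vanishes on $X_K$. In this case we shrink $U$ so that it vanishes on $X_U$, and then $\cS^\circ=D(X_U)$.

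The induction in the proof of Corollary \ref{cor:sod}(2) gives a model $\cS$ of $\cS^\circ$ assembled from $n$ copies of $B$. Apply Theorem \ref{thm:extension} to the embedding $\cS_U\to D(X_U)$ and let $\cK$ be the right orthogonal of $\cS$ in $\cT$. This gives (2) and (3). Since $B\times_BB=B$, the varieties in $\cQ$ are birational to subvarieties of $Z$, which gives (1).
\end{proof}

In particular, the orthogonal of any exceptional collection on $X_K$, for example the Kuznetsov component of a cubic fourfold over $K$, is the generic fibre of a smooth and proper $B$-category. If $B=\mathbb{P}^1$ and $\sigma$ is full, then $\cQ$ and $\cS$ both have full exceptional collections. So, up to exceptional objects added on both sides, $D(X)$ is equivalent to a category supported on finitely many fibres.

\subsection*{Example}

The added components cannot be omitted, even for smooth families. Let $B$ be a curve and let $i:\{b\}\to B$ be a point with local parameter $t$. Consider the family $\cC$ of DG quivers
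\[
\xymatrix{\bullet\ar@<0.6ex>[r]^{\beta}\ar@<-0.6ex>[r]_{\bar\beta}&\bullet}
\qquad\qquad |\beta|=0,\quad|\bar\beta|=1,\quad\partial\beta=t\bar\beta .
\]
Globally, $\cC=\Gl(i_*Li^*)$. It is the part of the deformation in \cite[Section 5]{Bod} which records the collision of the two exceptional curves. Away from $b$ it is equivalent to the quiver without arrows, $\cA=D(B)\oplus D(B)$. The two families are not equivalent over $B$, since the fibre of $\cA$ at $b$ is semisimple and that of $\cC$ is not.

Here one exceptional object suffices for a common refinement. The category $\cG=\Gl(i_*:D(b)\to D(B))$ has the decompositions
\[
\cG=\bigl\langle\{(v,i_*v,\id)\},\ \{(0,c,0)\}\bigr\rangle=\bigl\langle\{(v,0,0)\},\ \{(Li^*c,c,\eta_c)\}\bigr\rangle ,
\]
as in the proof of Theorem \ref{thm:exchange}. Let $\theta:D(B)\to\cG$ be the functor $\theta(x)=(Li^*x[1],0,0)$, and put $\cT=\Gl(\theta)$. By \eqref{eq:hom},
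\[
\cG\bigl((0,c,0),\theta x\bigr)=D(B)(c,i_*Li^*x),\qquad \cG\bigl((Li^*c,c,\eta_c),\theta x\bigr)=0 .
\]
Thus the two decompositions of $\cG$ give
\[
\cT=\langle D(b),\cC\rangle=\langle D(b),\cA\rangle .
\]
Passing from the DG quiver to the ordinary one amounts to adding an exceptional object over $b$, mutating, and removing an exceptional object again.

\end{document}
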